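\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}

\title{The translation problem for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a log-concave measure on a separable Banach space can be singular to all its
nontrivial translates, so it need not have a nonzero vector of continuity. Nevertheless every
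non-degenerate log-concave measure is equivalent to a mixture of cube measures. In particular it
vanishes on Gaussian null sets and satisfies Rademacher's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\|\cdot\|)$ be an infinite dimensional separable Banach space and let $\mu\in\PP(X)$ be
\emph{log-concave}, that is
\begin{equation}\label{E:lc}
\mu\big((1-t)A+tB\big)\ge\mu(A)^{1-t}\mu(B)^{t}
\end{equation}
for all compact $A,B\subset X$ and $t\in(0,1)$. Put $\mu_h(A):=\mu(A-h)$.
The question we settle is the following: if $\mu$ is not a Dirac mass, does there exist $h\neq0$ with
\begin{equation}\label{E:cont}
\lim_{t\to0}\|\mu_{th}-\mu\|_{TV}=0\,?
\end{equation}
A vector satisfying \eqref{E:cont} is called a \emph{vector of continuity}. We will prove that the
answer is negative, and that it becomes positive if the direction is allowed to be random.

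We begin with what is known about this problem.

Log-concave measures on infinite dimensional spaces were introduced by C. Borell \cite{borell} in
1974. He showed that they share with Gaussian measures the zero--one law and the exponential
integrability of seminorms. The calculus on Gaussian spaces rests on a further property, the
Cameron--Martin theorem, which provides a dense space of vectors satisfying \eqref{E:cont}. Such vectors
also exist for non-degenerate log-concave measures in finite dimension and for their countable products.
E. P. Krugova \cite{krugova} proved a general alternative: for each $h$, either $\mu$ is Skorohod
differentiable along $h$, which implies \eqref{E:cont}, or $\mu_{th}\perp\mu$ for all $t\ne0$.
Whether the first case must occur for some $h\neq 0$ is an open question in the theory of
differentiable measures, for which we refer to V. I. Bogachev \cite[Chapter 4]{bogachev}. We are not
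aware of an earlier answer.

Some consequences of \eqref{E:cont} have been reached by other routes. L. Ambrosio, G. Savar\'e and
L. Zambotti \cite{asz} proved that the gradient form of a log-concave measure on a Hilbert space is
closable. E. D. Kosov \cite{kosov} proved that non-constant polynomials have absolutely continuous
laws. The Rademacher theorems of N. Aronszajn \cite{aronszajn} and R. R. Phelps \cite{phelps}, instead,
apply to measures that vanish on Gaussian null sets. This property is usually verified by means of a
dense set of vectors of continuity.

\subsection{Overview of the paper}

Our approach to Theorem \ref{T:two} comes from F. Cavalletti's solution of the Monge problem in Wiener space
\cite{cavalletti}. There the absence of atoms on transport rays is obtained in three steps:
\begin{enumerate}
\item in $\R^d$, concavity of the logarithm of the Jacobian shows that the linear interpolation
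between two bounded densities does not collapse, with a constant independent of $d$;
\item this bound survives the limit $d\to\infty$;
\item a measure satisfying it is regular along the interpolating segments.
\end{enumerate}
These segments need not be parallel, and the method does not rely on translation invariance.
Our counterexample also involves a bound independent of the dimension. Let a coordinate $s$ govern the
shapes of planar convex fibres $H(\delta_i s)$, $i\in\N$. The mass of each fibre can be made to
change only at second order. Hence the total change is controlled by $\sum\delta_i^2$,
however many fibres are present. The boundary of each fibre moves at first order, in a way that no
translation can follow, so the overlap with a translate is controlled by $\sum\delta_i$. Taking
$\delta_i$ of order $1/i$, and repeating the construction for every new coordinate, we obtain the
answer to \eqref{E:cont}.

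\begin{theorem}[Theorem \ref{T:example} and Theorem \ref{T:generic}]\label{T:one}
There exist a symmetric non-degenerate log-concave measure $\mu\in\PP(X)$ and a compact convex set
$K\subset X$ such that
\[
\mu(K)=1,\qquad \mu(K+h)=0\quad\text{for every }h\neq0 .
\]
In particular $\mu$ has no nonzero vector of continuity. If $X$ has a Schauder basis, a Baire generic
log-concave measure has full support and is singular to all its nontrivial translates.
\end{theorem}

For the positive result, we carry out steps (1)--(3) for infinitely many marginals at once, with one coupling that
works for all their convex combinations. The segments then become infinite dimensional cubes. A
\emph{cube measure} is the law of $a+\sum_j s_jv_j$, where the $s_j$ are independent and uniform on
$[0,1]$, $\sum\|v_j\|<\infty$, and the $v_j$ span a dense subspace.

\begin{theorem}[Theorem \ref{T:mixture} and Corollary \ref{C:rad}]\label{T:two}
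Every non-degenerate log-concave measure $\mu\in\PP(X)$ is equivalent to a mixture of cube measures.
Consequently:
\begin{enumerate}
\item $\mu$ vanishes on Gaussian null sets;
\item every locally Lipschitz map from $X$ to a space with the Radon--Nikod\'ym property is G\^ateaux
differentiable $\mu$-a.e.;
\item a locally Lipschitz map $F:X\to\R^k$ whose derivative is onto $\mu$-a.e. has an absolutely
continuous law.
\end{enumerate}
\end{theorem}

The mixture cannot be dispensed with: the measure of Theorem \ref{T:one} is singular to each single
cube measure and to each non-degenerate Gaussian measure.

Two ingredients have finite dimensional precedents. The Jacobian computation is R. McCann's
\cite{mccann97}. Sums of monotone maps with a common source appear in the work of S. Alesker, S. Dar
and V. Milman \cite{adm} and in the generalized geodesics of \cite{ags}. The gap between first and
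second order is the one shown by boxes with slightly different sides, which limit the dimensional
constant in the stability of the Brunn--Minkowski inequality, see D. Harutyunyan \cite{harutyunyan}.
Compare also K. Ball's convex bodies with large shadows \cite{ball}.

\subsection{Structure of the paper}

Section \ref{S:preli} collects the results on null sets and monotone maps that we quote, and Section
\ref{S:lc} fixes the setting. In Section \ref{S:reg} we formulate the non-collapsing property
(Assumption \ref{A:nc}) and derive the mixture of cubes from it. Section \ref{S:approx} reduces this
property to finite dimension, and Section \ref{S:finite} proves it there. In Section \ref{S:section} we
build a log-concave measure on a sequence space which is singular to its translates. Theorems
\ref{T:one} and \ref{T:two} are proved in Section \ref{S:solu}. The symbols are listed in Section
\ref{S:notation}.

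\section{Preliminaries}\label{S:preli}

All measures are Borel, and $\PP(X)$ carries the topology of weak convergence. We will use repeatedly
that an inequality $\lambda_k\le M\mu$ passes to weak limits of $\lambda_k$, as one sees by testing with
nonnegative bounded continuous functions.

\subsection{Null sets in Banach spaces}

\begin{definition}
Let $a\in X$ and let $(v_j)_{j\ge1}$ have dense linear span and satisfy $\sum\|v_j\|<\infty$. The
\emph{cube measure} with vertex $a$ and edges $v_j$ is the image of Lebesgue measure on $[0,1]^\N$
under $s\mapsto a+\sum_js_jv_j$. A \emph{mixture} of cube measures is a measure
$\int\kappa_\omega\,\mathbb P(d\omega)$, where $\mathbb P$ is a probability and the vertex and edges of the
cube measure $\kappa_\omega$ are measurable in $\omega$.
\end{definition}

A Borel set $N\subset X$ is \emph{Aronszajn null} if, for every sequence of nonzero vectors $v_j$ with
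dense span, it is a union of Borel sets $N_j$ such that $N_j$ meets every line parallel to $v_j$ in a
Lebesgue null set. By Fubini's theorem such a set is null for every cube measure. A Borel set is
\emph{Gaussian null} if it is null for every non-degenerate Gaussian measure.

\begin{theorem}[Cs\"ornyei \cite{csornyei}]\label{T:cs}
A Borel subset of a separable Banach space is Aronszajn null if and only if it is Gaussian null.
\end{theorem}

\begin{theorem}[\cite{aronszajn}; \cite{bl}, Theorem 6.42]\label{T:ar}
A Lipschitz map from an open subset of a separable Banach space to a Banach space with the
Radon--Nikod\'ym property is G\^ateaux differentiable outside an Aronszajn null set.
\end{theorem}

We also need that $X$ contains a sequence $(e_k)$ with dense span for which there are
$e_k^*\in X^*$ with $e_k^*(e_l)=\delta_{kl}$, see \cite[Section 1.f]{lt}. After rescaling we may take
$\sum\|e_k\|<\infty$.

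\subsection{Monotone transport maps}

Put $\Omega:=(0,1)^d$. By Alexandrov's theorem a convex function $\f:\Omega\to\R$ is twice
differentiable almost everywhere. We write $\nabla^2\f$ for this pointwise Hessian.

\begin{theorem}[Brenier, McCann; \cite{mccann95}, and \cite{mccann97}, Section 4]\label{T:bm}
For every probability density $f$ on $\R^d$ there is a convex $\f:\Omega\to\R$ with
$(\nabla\f)_\sharp(\LL^d\llcorner_\Omega)=f\LL^d$. It satisfies
\[
f(\nabla\f(z))\det\nabla^2\f(z)=1\qquad\text{for a.e. }z\in\Omega .
\]
\end{theorem}

The next statement is a case of the area formula, see \cite[Section 5.5]{ags}.

\begin{lemma}\label{L:area}
Let $\f:\Omega\to\R$ be convex. Let $\Sigma\subset\Omega$ be a Borel set on which $\f$ is twice
differentiable and $\nabla\f$ is injective. Then for every Borel $g\ge0$
\[
\int_\Sigma g(\nabla\f)\det\nabla^2\f\,d\LL^d\le\int_{\R^d}g\,d\LL^d .
\]
\end{lemma}

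\section{Log-concave measures}\label{S:lc}

Let $\LC(X)\subset\PP(X)$ be the set of measures satisfying \eqref{E:lc}. We call $\mu$
\emph{non-degenerate} if no nonzero $x^*\in X^*$ is $\mu$-a.e. constant. By the Hahn--Banach theorem
this means that $\spt\mu-\spt\mu$ spans a dense subspace.

The following facts are taken from \cite{borell}.
\begin{itemize}
\item $\mu\in\LC(X)$ if and only if all its images under continuous linear maps $X\to\R^d$ are
log-concave.
\item A non-degenerate probability on $\R^d$ is log-concave if and only if it has the form
$e^{-V}\LL^d$ with $V:\R^d\to(-\infty,+\infty]$ convex.
\item Log-concavity is preserved by continuous linear images, convolutions and weak limits.
\end{itemize}
In particular $\LC(X)$ is closed in $\PP(X)$, hence completely metrizable.

\subsection{Finite dimensional approximations}

Fix linearly independent functionals $x_k^*\in X^*$, $k\in\N$, that separate the points of $X$, and set
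\[
P_d:=(x_1^*,\dots,x_d^*):X\to\R^d,\qquad \mu^d:=(P_d)_\sharp\mu .
\]
The sets $P_d^{-1}(B)$, with $d\in\N$ and $B$ Borel, form an algebra that generates the Borel
$\sigma$-algebra of $X$. If $\mu\in\LC(X)$ is non-degenerate, then
\begin{equation}\label{E:proj}
\mu^d=e^{-V_d}\LL^d,\qquad V_d\ \text{convex}.
\end{equation}

\section{Regularity of the measure}\label{S:reg}

Write $\N_0:=\N\cup\{0\}$, and let $\Delta$ be the set of finitely supported sequences
$t=(t_j)_{j\ge0}$ with $t_j\ge0$ and $\sum t_j=1$. For $t\in\Delta$ define the continuous map
\[
T_t:X^{\N_0}\to X,\qquad T_t(\mathbf x):=\sum_{j\ge0}t_jx_j .
\]
The same notation is used with $\R^d$ in place of $X$.

\begin{assumption}[Non-collapsing]\label{A:nc}
We say that $\mu\in\PP(X)$ satisfies Assumption \ref{A:nc} if the following holds. Whenever
$\nu_j\in\PP(X)$ and $\nu_j\le M_j\mu$ for $j\in\N_0$, there is $\pi\in\PP(X^{\N_0})$ with marginals
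$\nu_j$ such that
\begin{equation}\label{E:nc}
(T_t)_\sharp\pi\le M(t)\,\mu\quad\text{for all }t\in\Delta,\qquad M(t):=\prod_jM_j^{t_j}.
\end{equation}
\end{assumption}

It is essential that $\pi$ does not depend on $t$.

\begin{proposition}\label{P:cubes}
Let $\mu\in\PP(X)$ be non-degenerate and satisfy Assumption \ref{A:nc}. For every $\ve>0$ there is a
mixture $\lambda$ of cube measures with $\lambda\le e^\ve\mu$ and $\mu\ll\lambda$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $(y_j)_{j\ge1}$ list each point of a countable dense subset of $\spt\mu$ infinitely
many times. Let $B_j$ be the open ball with centre $y_j$ and radius $1/j$. Put
\[
\nu_0:=\mu,\quad M_0:=1,\qquad M_j:=\mu(B_j)^{-1},\quad \nu_j:=M_j\,\mu\llcorner_{B_j}\quad(j\ge1),
\]
and let $\pi$ be given by Assumption \ref{A:nc}. Choose $\eta_j>0$ with
\begin{equation}\label{E:eta}
\sum_{j\ge1}\eta_j\big(1+\|y_j\|+\log M_j\big)\le\min\{1,\ve\}.
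\end{equation}
For $\pi$-a.e. $\mathbf x$ we have $x_j\in B_j$ for all $j\ge1$. For such $\mathbf x$ set
$v_j(\mathbf x):=\eta_j(x_j-x_0)$. Then $\sum\|v_j\|<\infty$ by \eqref{E:eta}.

Every $y\in\spt\mu$ is the limit of a subsequence of $(x_j)$. Hence the closed span of the $v_j$
contains $y-x_0$, and therefore contains $\spt\mu-\spt\mu$. By non-degeneracy it equals $X$. So $x_0$
and $(v_j)$ define a cube measure $\kappa_{\mathbf x}$. Let
$\lambda_\ve:=\int\kappa_{\mathbf x}\,\pi(d\mathbf x)$.

{\it Step 2.} Fix $s\in[0,1]^\N$ and $k\in\N$. Define $t_j:=s_j\eta_j$ for $1\le j\le k$, $t_j:=0$ for
$j>k$, and $t_0:=1-\sum_{j\ge1}t_j$. By \eqref{E:eta}, $t\in\Delta$ and $M(t)\le e^\ve$. Since
\[
x_0+\sum_{j\le k}s_jv_j(\mathbf x)=T_t(\mathbf x),
\]
the law of this point under $\pi$ is at most $e^\ve\mu$. Letting $k\to\infty$, the same holds for
$x_0+\sum_{j\ge1}s_jv_j(\mathbf x)$. Integration in $s$ and Fubini's theorem give
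$\lambda_\ve\le e^\ve\mu$.

{\it Step 3.} The measure $\lambda:=\sum_{k\ge1}2^{-k}\lambda_{\ve/k}$ is a mixture of cube measures, and
$\lambda\le e^\ve\mu$. If $\lambda(N)=0$, then for every $k$
\[
1=\lambda_{\ve/k}(X\setminus N)\le e^{\ve/k}\mu(X\setminus N).
\]
Hence $\mu(N)=0$.
\end{proof}

\section{An approximation result}\label{S:approx}

The constant in \eqref{E:nc} does not involve the dimension, so it is enough to check the assumption
on the projections of $\mu$.

\begin{theorem}\label{T:approx}
If $\mu^d$ satisfies Assumption \ref{A:nc} on $\R^d$ for every $d$, then $\mu$ satisfies it on $X$.
\end{theorem}

\begin{proof}
{\it Step 1.} Let $\nu_j\le M_j\mu$. Then $\nu_j^d:=(P_d)_\sharp\nu_j\le M_j\mu^d$. Let $\pi^d$ be the
coupling of the $\nu_j^d$ provided by the hypothesis. Disintegrate $\nu_j$ with respect to $P_d$,
\[
\nu_j=\int\nu_{j,z}\,\nu_j^d(dz),\qquad \nu_{j,z}(P_d^{-1}(z))=1\quad\text{for $\nu_j^d$-a.e. }z,
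\]
and define
\[
\hat\pi^d:=\int\bigotimes_{j\ge0}\nu_{j,z_j}\ \pi^d(d\mathbf z)\in\PP(X^{\N_0}).
\]
This measure has marginals $\nu_j$, and its image under $\mathbf x\mapsto(P_dx_j)_j$ is $\pi^d$. Since
$P_d$ is linear, $(P_d\circ T_t)_\sharp\hat\pi^d=(T_t)_\sharp\pi^d\le M(t)\mu^d$. Projecting further,
\begin{equation}\label{E:kd}
(P_k\circ T_t)_\sharp\hat\pi^d\le M(t)\mu^k\qquad\text{for all }k\le d,\ t\in\Delta .
\end{equation}

{\it Step 2.} The measures $\hat\pi^d$ have fixed marginals, so they are tight on the countable product
$X^{\N_0}$. A subsequence converges to a measure $\pi$ with the same marginals. The map $P_k\circ T_t$ is
continuous, hence \eqref{E:kd} holds with $\pi$ in place of $\hat\pi^d$, for all $k$ and $t$. In other
words
\[
(T_t)_\sharp\pi(A)\le M(t)\mu(A)
\]
for every set of the form $A=P_k^{-1}(B)$. The sets $A$ satisfying this inequality form a monotone class,
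so they include all Borel sets.
\end{proof}

\section{Finite dimensional estimate}\label{S:finite}

The following is a version of the estimate of \cite[Section 7]{cavalletti} for a general convex
potential and infinitely many marginals.

\begin{theorem}\label{T:finite}
Every probability $\mu=e^{-V}\LL^d$ on $\R^d$ with $V$ convex satisfies Assumption \ref{A:nc}.
\end{theorem}

\begin{proof}
{\it Step 1.} Write $\nu_j=f_j\LL^d$, with $f_j$ Borel and $f_j\le M_je^{-V}$ everywhere. Let $\f_j$ be
the convex function given by Theorem \ref{T:bm} for $f_j$, and set
\[
\pi:=(\nabla\f_0,\nabla\f_1,\dots)_\sharp(\LL^d\llcorner_\Omega).
\]
There is a Borel set $\Sigma\subset\Omega$ of full measure on which every $\f_j$ is twice
differentiable and $f_j(\nabla\f_j)\det\nabla^2\f_j=1$. On $\Sigma$ the matrices $\nabla^2\f_j$ are
positive definite, $V(\nabla\f_j)$ is finite, and
\[
\det\nabla^2\f_j\ge M_j^{-1}e^{V(\nabla\f_j)} .
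\]

{\it Step 2.} For $t\in\Delta$ let $\psi:=\sum t_j\f_j$, so that
$(T_t)_\sharp\pi=(\nabla\psi)_\sharp(\LL^d\llcorner_\Omega)$. The function $\log\det$ is concave on
positive definite matrices and $V$ is convex. Therefore on $\Sigma$
\begin{equation}\label{E:jac}
\det\nabla^2\psi\ \ge\ \prod_j(\det\nabla^2\f_j)^{t_j}
\ \ge\ \frac{e^{\sum_j t_jV(\nabla\f_j)}}{M(t)}\ \ge\ \frac{e^{V(\nabla\psi)}}{M(t)} .
\end{equation}

{\it Step 3.} The map $\nabla\psi$ is injective on $\Sigma$. Indeed, if it took the same value at
$z\ne z'$, the convex function $\psi$ would be affine on $[z,z']$, whereas $\nabla^2\psi(z)$ is positive
definite. For a Borel set $B\subset\R^d$, \eqref{E:jac} and Lemma \ref{L:area} now give
\[
(T_t)_\sharp\pi(B)\le M(t)\int_\Sigma\mathbf 1_B(\nabla\psi)\,e^{-V(\nabla\psi)}\det\nabla^2\psi\,d\LL^d
\le M(t)\mu(B).\qedhere
\]
\end{proof}

\section{A measure on a sequence space}\label{S:section}

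This section contains the construction behind Theorem \ref{T:one}.

\subsection{The fibres}

For $t\in\R$ put
\[
H(t):=\{y\in[-1,1]^2:\ |y_1+y_2-t|\le1\},\qquad Z(t):=\int_{H(t)}e^{-|y|^2}dy .
\]
For $|t|<1$ the set $H(t)$ is a hexagon. Note that $H(-t)=-H(t)$, so $Z$ is even, and that $Z\le4$.

\begin{lemma}\label{L:hex}
The following holds.
\begin{enumerate}
\item $Z$ is positive and smooth on $(-1,1)$. Hence there is $c_0\ge1$ with $(\log Z)''\ge-c_0$ on
$[-\frac12,\frac12]$.
\item For $|t|\le\frac12$, $\tau\in\R$ and $k\in\R^2$,
\[
\LL^2\big(\{y\in H(t):\ y+k\notin H(t+\tau)\}\big)\ge\min\Big\{\frac{|\tau|}6,\frac14\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Z(t)=\int_{t-1}^{t+1}g(u)\,du$, where
\[
g(u)=\int_{|u|-1}^1e^{-y^2-(|u|-y)^2}dy,\qquad |u|\le2 .
\]
The function $g$ is positive and continuous on $(-2,2)$, and smooth there away from $0$. So
$Z'(t)=g(t+1)-g(t-1)$ is smooth for $|t|<1$.

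(2) The map $y\mapsto z=(y_1,y_2,t-y_1-y_2)$ identifies $H(t)$ with
\[
\{z\in[-1,1]^3:\ z_1+z_2+z_3=t\}.
\]
When $(y,t)$ is replaced by $(y+k,t+\tau)$, the coordinates of $z$ receive constant increments whose sum
is $\tau$. One of these has modulus at least $\rho:=\min\{|\tau|/3,1/2\}$. The measure $dz_1dz_2$ is
invariant under permutations of the three coordinates and under $(z,t)\mapsto(-z,-t)$. So we may suppose
that the increment of $z_1$ is at least $\rho$.

The rectangle $(1-\rho,1]\times[-1,-\frac12]$ lies in $H(t)$, because $|y_1+y_2|\le\frac12$ on it. Its
area is $\rho/2$, and after the shift each of its points has $z_1>1$.
\end{proof}

From now on $\delta_i:=(2i\sqrt{c_0})^{-1}$ for $i\in\N$. Then
\begin{equation}\label{E:delta}
\delta_i\le\frac12,\qquad c_0\sum_i\delta_i^2=\frac{\pi^2}{24}<1,\qquad\sum_i\delta_i=\infty .
\end{equation}

\subsection{The construction}

Fix $r\in\N$ and a probability density of the form $e^{-|x|^2-U(x)}$ on $[-1,1]^r$, with $U$ convex and
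bounded. Let $W$ be the countable forest with roots $1,\dots,r$ in which every vertex $w$ has the
children $w(i,1)$ and $w(i,2)$, $i\in\N$. For $x\in\R^W$ write
\[
x_{w,i}:=(x_{w(i,1)},x_{w(i,2)})\in\R^2 .
\]

We define a probability $m$ on $[-1,1]^W$ one generation at a time. The roots have joint density
$e^{-|x|^2-U}$. Given all the generations up to the $n$-th, the pairs $x_{w,i}$, with $w$ in the $n$-th
generation and $i\in\N$, are independent, and $x_{w,i}$ has density
\begin{equation}\label{E:kernel}
y\mapsto\frac{e^{-|y|^2}\,\mathbf 1_{H(\delta_ix_w)}(y)}{Z(\delta_ix_w)} .
\end{equation}
The measure $m$ is concentrated on the compact convex symmetric set
\[
K_0:=\big\{x\in[-1,1]^W:\ x_{w,i}\in H(\delta_ix_w)\ \text{for all }w\in W,\ i\in\N\big\}.
\]
Let $W_d$ be the finite set of vertices reached from a root in at most $d$ steps, each with index
$i\le d$. These sets increase to $W$. Let $m_d$ be the marginal of $m$ on $\R^{W_d}$.

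\begin{proposition}\label{P:lc}
For every $d$,
\[
m_d=\exp\Big\{-\frac12\sum_{w\in W_d}x_w^2-\Phi_d(x)\Big\}\,dx
\]
with $\Phi_d:\R^{W_d}\to(-\infty,+\infty]$ convex. If $U$ is even, so is $\Phi_d$. Moreover
$[-\frac13,\frac13]^W\subset\spt m$.
\end{proposition}

\begin{proof}
Let $W_d'\subset W_d$ consist of the vertices of generation less than $d$, the roots having generation
$0$. By \eqref{E:kernel} the formula holds with $\Phi_d=+\infty$ outside the symmetric convex polytope
\[
K_d:=\big\{x\in[-1,1]^{W_d}:\ x_{w,i}\in H(\delta_ix_w)\ \text{for }w\in W_d',\ i\le d\big\},
\]
and, on $K_d$,
\[
\Phi_d(x)=U(x_1,\dots,x_r)+\sum_{w\in W_d\setminus W_d'}\frac{x_w^2}2
+\sum_{w\in W_d'}\Big(\frac{x_w^2}2+\sum_{i\le d}\log Z(\delta_ix_w)\Big).
\]
By Lemma \ref{L:hex}(1) and \eqref{E:delta}, each term of the last sum has second derivative at least
$1-c_0\sum_i\delta_i^2>0$ on $[-1,1]$, whatever the value of $d$. Hence $\Phi_d$ is convex. Evenness
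follows from that of $Z$.

Since $\frac23+\frac16<1$, the polytope $K_d$ contains $[-\frac13,\frac13]^{W_d}$, and the density of
$m_d$ is positive there. This gives the last claim.
\end{proof}

\begin{proposition}\label{P:sing}
For every $h\in\R^W\setminus\{0\}$ we have $m(\{x:\ x+h\in K_0\})=0$.
\end{proposition}

\begin{proof}
Choose $w$ with $h_w\ne0$. If $x+h\in K_0$, then none of the events
\[
E_i:=\big\{x_{w,i}+h_{w,i}\notin H(\delta_ix_w+\delta_ih_w)\big\},\qquad i\in\N,
\]
occurs. Conditionally on $x_w$ these events are independent. The density \eqref{E:kernel} is at least
$e^{-2}/4$ on $H(\delta_ix_w)$. Lemma \ref{L:hex}(2), with $t=\delta_ix_w$, $\tau=\delta_ih_w$ and
$k=h_{w,i}$, gives
\[
m(E_i\mid x_w)\ge\frac{e^{-2}}4\min\Big\{\frac{\delta_i|h_w|}6,\frac14\Big\}.
\]
By \eqref{E:delta} these lower bounds have infinite sum. The second Borel--Cantelli lemma shows that
almost surely some $E_i$ occurs.
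\end{proof}

\section{Solution}\label{S:solu}

We first carry the measure $m$ into $X$.

\begin{proposition}\label{P:embed}
Let $(e_w)_{w\in W}\subset X$ have dense span, satisfy $\sum\|e_w\|<\infty$, and admit biorthogonal
functionals $e_w^*\in X^*$. Define
\[
S:[-1,1]^W\to X,\quad Sx:=\sum_wx_we_w,\qquad \mu:=S_\sharp m,\qquad K:=S(K_0).
\]
Then $K$ is compact and convex, and $\mu$ is non-degenerate and log-concave. Moreover $\mu(K)=1$ and
$\mu(K+h)=0$ for every $h\in X\setminus\{0\}$.
\end{proposition}

\begin{proof}
{\it Step 1.} The map $S$ is affine, and it is the uniform limit of the continuous maps
$S_dx:=\sum_{w\in W_d}x_we_w$. Hence $K$ is compact and convex, and $\mu(K)=1$. The measures
$(S_d)_\sharp m$ are linear images of $m_d$, so they are log-concave by Proposition \ref{P:lc}. Their weak
limit $\mu$ is log-concave too. The support of $\mu$ contains $0$ and all the points $e_w/3$, so $\mu$ is
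non-degenerate.

{\it Step 2.} Let $h\ne0$ and put $\hat h_w:=e_w^*(h)$. Suppose that $x,x'\in K_0$ satisfy $Sx=Sx'+h$.
Applying $e_w^*$ we get $x-\hat h=x'\in K_0$. Also $\hat h\ne0$, since otherwise $x=x'$ and $h=0$.
Therefore either $K\cap(K+h)$ is empty, or $\hat h\neq0$ and
\[
\mu(K+h)\le m(\{x:\ x-\hat h\in K_0\}).
\]
The right-hand side is zero by Proposition \ref{P:sing}.
\end{proof}

\begin{theorem}\label{T:example}
On every infinite dimensional separable Banach space $X$ there are a symmetric non-degenerate
log-concave measure $\mu$ and a compact convex set $K$ such that $\mu(K)=1$ and $\mu(K+h)=0$ for all
$h\ne0$. Furthermore, for every $h\ne0$:
\begin{enumerate}
\item $\mu_h\perp\mu$, and $h$ is not a vector of continuity;
\item $(x+\R h)\cap K=\{x\}$ for $\mu$-a.e. $x$, so the conditional measures of $\mu$ on the lines
parallel to $h$ are Dirac masses.
\end{enumerate}
Finally, $\mu$ is singular to every cube measure and to every non-degenerate Gaussian measure.
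\end{theorem}

\begin{proof}
Take $r=1$ and $U$ constant in Section \ref{S:section}, so that $m$ is symmetric. Apply Proposition
\ref{P:embed} to the biorthogonal system recalled in Section \ref{S:preli}, indexed by $W$. This gives
$\mu$ and $K$.

For $t\ne0$ we have $\mu_{th}(K)=\mu(K-th)=0$, hence $\|\mu_{th}-\mu\|_{TV}=2$. This proves (1). The Borel
set
\[
E_h:=K\setminus\bigcup_{n\in\N}\big((K+h/n)\cup(K-h/n)\big)
\]
has full measure. By convexity of $K$, each $x\in E_h$ is the only point of $K$ on the line $x+\R h$.
This proves (2).

In particular $E_h$ meets each line parallel to $h$ at most once. So it is null for a cube measure having
$h$ as an edge. It is also null for a Gaussian measure having $h$ in its Cameron--Martin space, because the
conditional measures of the latter on those lines have no atoms.
\end{proof}

\begin{remark}
By Proposition \ref{P:lc}, the marginals $m_d$ have even log-concave densities with respect to the
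standard Gaussian measure. So uniform convexity of the potentials does not produce a vector of continuity
either.
\end{remark}

The next result shows that the phenomenon is typical, and that it does not depend on the support being
small.

\begin{theorem}\label{T:generic}
Suppose that $X$ has a Schauder basis. The measures $\mu\in\LC(X)$ such that $\spt\mu=X$ and
$\mu_h\perp\mu$ for all $h\ne0$ form a dense $G_\delta$ subset of $\LC(X)$.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of $\mu\in\LC(X)$ singular to all their nontrivial translates.

{\it Step 1: $\mathcal S$ is a $G_\delta$.} Its complement is the union over $n\in\N$ of the sets
\[
\mathcal F_n:=\big\{\mu\in\LC(X):\ \|\mu_h-\mu\|_{TV}\le2-2/n\ \text{for some $h$ with }\|h\|\ge1/n\big\}.
\]
Let $\sigma^k\in\mathcal F_n$, with corresponding vectors $h_k$, converge to $\sigma$. By tightness there
is a compact set $C$ with $\sigma^k(X\setminus C)<1/(2n)$ for all $k$. The minimum of $\sigma^k$ and
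$(\sigma^k)_{h_k}$ has mass at least $1/n$, so it charges $C\cap(C+h_k)$. Hence $h_k$ lies in the compact
set $C-C$.

Along a subsequence $h_k\to h$, and then $(\sigma^k)_{h_k}\to\sigma_h$ weakly. The total variation is weakly
lower semicontinuous, so $\sigma\in\mathcal F_n$. Thus $\mathcal F_n$ is closed.

{\it Step 2: $\mathcal S$ is dense.} Let $(b_k)$ be the basis and $\mu\in\LC(X)$. The images of $\mu$ under
the basis projections converge to $\mu$. After convolving them with small Gaussian measures, we see that it
is enough to approximate the law of $\sum_{k\le r}\xi_kb_k$, where $\xi$ has density $e^{-U_0}$ and
$U_0:\R^r\to\R$ is convex.

As $R\to\infty$, the probability densities proportional to
\[
e^{-|\xi|^2/R^2-U_0(\xi)}\,\mathbf 1_{[-R,R]^r}(\xi)\]
converge to $e^{-U_0}$ in $L^1$. In the variable $x=\xi/R$ they have the form required of the roots in
Section \ref{S:section}. Take $e_k:=Rb_k$ for the roots $k=1,\dots,r$. Let the other $e_w$ be nonzero
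multiples of the remaining basis vectors, with norms adding up to at most $1/R$. The measure given by
Proposition \ref{P:embed} belongs to $\mathcal S$, and $Sx$ is within $1/R$ of $\sum_{k\le r}\xi_kb_k$.
Letting $R\to\infty$ proves the claim.

{\it Step 3.} For a nonempty open set $B$, the set $\{\mu\in\LC(X):\mu(B)>0\}$ is open. It is also dense,
because any $\mu$ is the limit of its convolutions with contracted copies of a Gaussian measure of full
support. Let $B$ run through a countable base and apply Baire's theorem.
\end{proof}

We turn to the positive statement.

\begin{theorem}\label{T:mixture}
Let $\mu\in\LC(X)$ be non-degenerate and let $\ve>0$. There is a mixture $\lambda$ of cube measures with
$\lambda\le e^\ve\mu$ and $\mu\ll\lambda$.
\end{theorem}

\begin{proof}
By \eqref{E:proj} and Theorem \ref{T:finite}, every $\mu^d$ satisfies Assumption \ref{A:nc}. By Theorem
\ref{T:approx} so does $\mu$. Now apply Proposition \ref{P:cubes}.
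\end{proof}

\begin{corollary}\label{C:rad}
The following holds.
\begin{enumerate}
\item A Borel subset of $X$ is Gaussian null if and only if it is null for every non-degenerate
log-concave measure.
\item If $\mu\in\LC(X)$ is non-degenerate, every locally Lipschitz map from $X$ to a Banach space with the
Radon--Nikod\'ym property is G\^ateaux differentiable $\mu$-a.e.
\item Let $\mu$ be as in (2) and let $F:X\to\R^k$ be locally Lipschitz. Let $D$ be the Borel set where the
G\^ateaux derivative $F'(x)$ exists and is onto. Then $F_\sharp(\mu\llcorner_D)\ll\LL^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A Gaussian null set is Aronszajn null by Theorem \ref{T:cs}. Hence it is null for all cube measures and
for their mixtures, and Theorem \ref{T:mixture} applies. The converse holds because Gaussian measures are
log-concave.

(2) Cover $X$ by countably many open sets on which the map is Lipschitz. Then combine Theorem \ref{T:ar},
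Theorem \ref{T:cs} and (1).

(3) Let $N\subset\R^k$ be a Lebesgue null Borel set and $A:=D\cap F^{-1}(N)$. By Theorem \ref{T:mixture} it
suffices to show that $A$ is null for an arbitrary cube measure, with vertex $a$ and edges $v_j$. Since the
edges have dense span, $A$ is the union, over the $k$-element sets $J\subset\N$, of
\[
A_J:=\{x\in A:\ (F'(x)v_j)_{j\in J}\ \text{is a basis of }\R^k\}.
\]
Freeze $s_j$ for $j\notin J$ and consider the Lipschitz map
\[
G:[0,1]^J\to\R^k,\qquad G\big((s_j)_{j\in J}\big):=F\Big(a+\sum_js_jv_j\Big).
\]
On the set of parameters for which $a+\sum s_jv_j\in A_J$, the Jacobian of $G$ is a.e. nonzero and $G$ takes
values in $N$. By the area formula this set is Lebesgue null. Fubini's theorem shows that $A_J$ is null for
the cube measure.
\end{proof}

\section{Notation}\label{S:notation}

\begin{tabbing}
\hspace{3.2cm}\=\kill
$\PP(X)$, $\LC(X)$ \> Borel probability measures, log-concave ones \eqref{E:lc}\\
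$\mu_h$ \> translate of $\mu$ by $h$\\
$\|\cdot\|_{TV}$ \> total variation norm, equal to $2$ on differences of singular probabilities\\
$F_\sharp\mu$, $\mu\llcorner_A$ \> image under $F$, restriction to $A$\\
$\LL^d$, $\Omega$ \> Lebesgue measure on $\R^d$, the cube $(0,1)^d$\\
$P_d$, $\mu^d$ \> finite dimensional projections \eqref{E:proj}\\
$\Delta$, $T_t$, $M(t)$ \> weights, interpolation map, non-collapsing constant \eqref{E:nc}\\
$H(t)$, $Z(t)$ \> hexagonal fibre and its mass, Lemma \ref{L:hex}\\
$\delta_i$ \> coupling constants \eqref{E:delta}\\
$W$, $W_d$ \> index forest and its finite parts\\
$m$, $K_0$ \> the measure of Section \ref{S:section} and the convex set carrying it\\
$S$, $K$ \> embedding into $X$ and image of $K_0$, Proposition \ref{P:embed}
\end{tabbing}

\end{document}
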